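\documentclass[12pt,letterpaper,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{essinf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\EN}{\mathcal{E}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\EBMO}{\mathrm{EBMO}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
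\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\ld}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dn}[1]{[\![#1]\!]}

\title[A short proof for incomplete stochastic equilibria]{Incomplete stochastic equilibria for dynamic monetary utility: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kardaras, Xing and \v{Z}itkovi\'c: an incomplete Brownian market whose agents have dynamic monetary utilities admits exactly one Radner equilibrium when the endowments are small in entropic BMO. The threshold is explicit, and depends on neither the number of agents nor the horizon. One contraction lemma solves the equilibrium system and, applied finitely many times, also solves the individual problem at an arbitrary price. No result on quadratic BSDEs is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

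\subsection*{The equilibrium problem}
Finitely many agents face the risks generated by two Brownian motions, and can trade only the first. One looks for a market price of risk $\ld$ at which their optimal positions add up to zero. This is a Brownian version of the ``fast-and-slow'' model of \cite{Zit12}. Kardaras, Xing and \v{Z}itkovi\'c \cite[Theorem 3.6]{KXZ15} proved that, for dynamic monetary utilities and small endowments, such a $\ld$ exists and is unique in all of $\bmo$. Their smallness condition is uniform in the number of agents and in the horizon. A treatment of exponential utilities is published in \cite{KXZ22}. The purpose of this paper is to prove the general theorem by simpler means.

\subsection*{The excess-demand approach, and what it requires}
The proof in \cite{KXZ15} has two stages. First, each agent's problem is solved at an arbitrary $\ld\in\bmo$. This uses the representation of dynamic utilities by backward stochastic differential equations (BSDEs) from \cite{DHB11} and the localization method of \cite{BH06}; further localizations identify the optimal strategy and show that it is unique. Second, an excess-demand map on prices is shown to be a contraction. Each evaluation of that map involves one quadratic BSDE per agent, and the analysis takes seven lemmas, one of which rests on the quantitative comparison of BMO norms in \cite{CM14}.

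Small-data results for quadratic systems go back to Tevzadze \cite[Proposition 1]{Tev08}; see \cite{Fre14,KP16} for terminal values small in BMO. Horst, Schmidek and Zhang \cite{HSZ26} recently obtained dimension-free conditions by taking the maximum of the norms of the components, and applied them to a mean-field Radner model. A contraction, however, gives uniqueness only among small solutions of the system. For the theorem one must also show that every equilibrium, however large, solves the system, and that every solution is small.

\subsection*{Our approach}
We use a single contraction, Lemma \ref{lem:contr}, in which each iteration is a conditional expectation followed by martingale representation. It is Tevzadze's contraction, written in the maximum norm as in \cite{HSZ26}. The proof then has three parts.

To solve the individual equation at an arbitrary price, we note that the process which defines the entropic norm already solves it, up to a nonnegative source term. We remove the source in equal steps, changing the measure each time. The scheme is modeled on the splitting of a bounded terminal value in \cite[Proposition 2]{Tev08}. Here the size of the source depends on the measure, and the new point is that, by convexity, it never exceeds its initial value. The steps therefore need not shrink.

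Optimality and uniqueness of the resulting strategy follow from one inequality, obtained by tilting the agent's pricing measure against a competing strategy. The underlying identity, Lemma \ref{lem:id}, is the usual one behind dual representations and martingale optimality; cf.\ \cite{HIM05,DHB11}.

Finally, we apply the contraction to the equilibrium system directly, under the original measure. As in \cite{KP16,KXZ15}, an a-priori estimate makes uniqueness global. The idea of bounding $\ld$ by summing over the agents comes from \cite[Lemma 4.6]{KXZ15}. No statement of \cite{KXZ15} is used: beyond standard stochastic calculus, we need only the three textbook facts listed below.

\subsection*{Notational conventions and standard facts}
Fix $T>0$, and let $(\sF_t)_{t\in[0,T]}$ be the augmented filtration of a planar Brownian motion $\bB=(B,W)$ under $\PP$. Integrands are predictable, $\tau$ denotes a stopping time with values in $[0,T]$, and the arguments $(\omega,t)$ are mostly suppressed. A dot is the scalar product in $\R^2$.

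Each probability equivalent to $\PP$ has a density $\EN(-\int\theta\cdot d\bB)_T$, and is then denoted by $\PP^\theta$. Under it, $\bB^\theta=\bB+\int_0^\cdot\theta\,dt$ is a Brownian motion, and $\EE^\theta_\tau$ is the conditional expectation given $\sF_\tau$. Let $\sQ$ be the set of those $\PP^\theta$ whose density lies in $\mathbb L^p(\PP)$ for some $p>1$. For a scalar process $a$ and a scalar or planar process $z$, set
\[
 \dn{a}_\theta=\sup_\tau\Big\|\EE^\theta_\tau\int_\tau^T|a|\,dt\Big\|_{\mathbb L^\infty},
 \qquad \|z\|_\theta=\dn{|z|^2}_\theta^{1/2}.
\]
We omit $\theta$ when it is $0$. The Banach space of all $z$ with $\|z\|_\theta<\infty$ is $\bmo(\PP^\theta)$, and $\bmo=\bmo(\PP)$. The Cauchy--Schwarz inequality gives $\dn{|z||w|}_\theta\le\|z\|_\theta\|w\|_\theta$. For a tuple $\bz=(z^i)_i$ we put $\|\bz\|_\theta=\max_i\|z^i\|_\theta$.

\begin{enumerate}
\item[(F1)] If $\dn a<\infty$, then $\int_0^T|a|\,dt$ has moments of all orders under $\PP$ \cite[p.~26]{Kaz94}. By H\"older's inequality, the same holds under every measure in $\sQ$.
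\item[(F2)] If $\theta\in\bmo$, then $\EN(-\int\theta\cdot d\bB)$ is a martingale, $\PP^\theta\in\sQ$, and $\bmo(\PP^\theta)=\bmo$ \cite[Theorems 2.3, 3.1 and 3.6]{Kaz94}.
\item[(F3)] Every $\PP^\theta$-local martingale is a constant plus a stochastic integral with respect to $\bB^\theta$ \cite[Proposition 1.7.7.1]{JYC09}.
\end{enumerate}

\section{Monetary utilities}

The model and the definitions in this and the next two sections are those of \cite{KXZ15}.

\begin{ass}\label{ass:f}
The \textbf{penalty function} $f:\Omega\times[0,T]\times\R^2\to\R_+$ is predictable in $(\omega,t)$ and $C^2$ in its last argument. It satisfies $f(0)=0$ and $\nabla f(0)=0$, and the eigenvalues of its Hessian lie in $[\delta,\Delta]$, for constants $0<\delta\le\Delta<\infty$.
\end{ass}

Thus $\nabla f$ is $\Delta$-Lipschitz and, for $\theta,\eta\in\R^2$,
\begin{gather}
 \tfrac\delta2|\eta-\theta|^2\le f(\eta)-f(\theta)-\nabla f(\theta)\cdot(\eta-\theta)\le\tfrac\Delta2|\eta-\theta|^2,\label{eq:breg}\\
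 \delta|\eta-\theta|^2\le\big(\nabla f(\eta)-\nabla f(\theta)\big)\cdot(\eta-\theta).\label{eq:mono}
\end{gather}
The \textbf{monetary utility} of a random variable $G$ is
\[
 U(G)=\inf_{\PP^\eta\in\sQ}J^\eta_0(G),\quad\text{where}\quad
 J^\eta_\tau(G)=\EE^\eta_\tau\Big[G+\int_\tau^Tf(\eta)\,dt\Big].
\]
An expectation is read as $+\infty$ when the positive part is not integrable. We evaluate $J$ through the following identity.

\begin{lem}\label{lem:id}
Let $\PP^\eta\in\sQ$ and $dS=a\,dt+w\cdot d\bB$, with $\dn a<\infty$ and $w\in\bmo$. Then $S_T$ and $\int_0^Tf(\eta)\,dt$ are $\PP^\eta$-integrable, and
\[
 J^\eta_\tau(S_T)=S_\tau+\EE^\eta_\tau\int_\tau^T\big(a-\eta\cdot w+f(\eta)\big)\,dt .
\]
\end{lem}

\section{Single-Agent Maximization Problem}\label{sec:single}

\subsection{The market and the agent}
Given $\ld\in\bmo$, the traded asset is $B^\ld=B+\int_0^\cdot\ld\,dt$. Its martingale measures in $\sQ$ form the set $\sM^\ld$; they are the $\PP^\eta\in\sQ$ for which the first component of $\eta$ is $\ld$. A process $\pi$ with $\int_0^T\pi^2dt<\infty$ a.s.\ is \textbf{admissible}, written $\pi\in\sA^\ld$, if $\int\pi\,dB^\ld$ is a supermartingale under every measure in $\sM^\ld$.

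The agent has a penalty $f$ as in Assumption \ref{ass:f}, and an endowment $E$ such that $E/\delta$ belongs to the \textbf{entropic BMO space} $\EBMO$. This means that there are a process $X$ and a (necessarily unique) $\zeta\in\bmo$ with
\begin{equation}\label{eq:X}
 dX=\tfrac1{2\delta}|\zeta|^2\,dt+\zeta\cdot d\bB,\qquad X_T=E,
\end{equation}
and one sets $\|E\|_{\EBMO,\delta}=\|\zeta\|$. A strategy is \textbf{optimal} if it maximizes $U(E+\int_0^T\pi\,dB^\ld)$ over $\sA^\ld$. The \textbf{dual value process} is
\begin{equation}\label{eq:dual}
 Y^\ld_t=\essinf\big\{J^\eta_t(E):\PP^\eta\in\sM^\ld\big\}.
\end{equation}
For later use, note that $f(\eta)\ge\frac\delta2|\eta|^2$ implies
\begin{equation}\label{eq:young}
 \eta\cdot\zeta-f(\eta)\le\tfrac1{2\delta}|\zeta|^2\quad\text{for all }\eta\in\R^2 .
\end{equation}

\subsection{The individual BSDE}
Let $h(p,\nu)=\max_{q\in\R}(q\nu-f(p,q))$. For $p\in\R$ and $z=(\mu,\nu)\in\R^2$, define
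\begin{equation}\label{eq:phi}
 \phi(p,z)=h(p,\nu)+p\mu=\max_{\eta\in\{p\}\times\R}\big(\eta\cdot z-f(\eta)\big),
\end{equation}
and let $\Theta(p,z)$ be the unique maximizer $\eta$. Finally, put $\Pi(p,z)=-\partial_1h(p,\nu)-\mu$.

\begin{lem}\label{lem:phi}
The function $h$ is $C^1$, and $\Theta(0,0)=0$. With $\theta=\Theta(p,z)$ and $\tilde\theta=\Theta(\tilde p,\tilde z)$, we have
\begin{gather}
 \nabla_z\phi(p,z)=\theta,\qquad \nabla f(\theta)=z+\big(\Pi(p,z),0\big),\label{eq:foc}\\
 \delta|\theta-\tilde\theta|\le\Delta|p-\tilde p|+|z-\tilde z|.\label{eq:lip}
\end{gather}
\end{lem}

The unique maximizer of a predictable, strictly concave function is predictable. Hence, if $\ld,z\in\bmo$, Lemma \ref{lem:phi} shows that $\Theta(\ld,z)$ and $\Pi(\ld,z)$ are in $\bmo$ and that $\dn{\phi(\ld,z)}<\infty$. Consider the equation
\begin{equation}\label{eq:bsde}
 dY=\phi(\ld,z)\,dt+z\cdot d\bB,\qquad Y_T=E,\qquad z\in\bmo .
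\end{equation}
The next two results involve no smallness assumption.

\begin{prop}\label{prop:exist}
For every $\ld\in\bmo$, equation \eqref{eq:bsde} has a solution.
\end{prop}

\begin{prop}\label{prop:verif}
Let $\ld\in\bmo$, and let $(Y,z)$ be any solution of \eqref{eq:bsde}. Then
\begin{enumerate}
\item[(i)] $Y=Y^\ld\ge X$;
\item[(ii)] $\Pi(\ld,z)$ is the unique optimal strategy.
\end{enumerate}
\end{prop}

\section{Equilibrium}

\subsection{The population}
There are $I$ agents, and a superscript $i$ marks the objects of Section \ref{sec:single} which belong to agent $i$.

\begin{ass}\label{ass:eq}
Each $f^i$ satisfies Assumption \ref{ass:f} with constants $\delta_i\le\Delta_i$, and $E^i/\delta_i\in\EBMO$.
\end{ass}

In this section and in \S\ref{ss:main}, we write $\delta=\min_i\delta_i$ and $\Delta=\max_i\Delta_i$. Then \eqref{eq:breg}, \eqref{eq:mono} and \eqref{eq:lip} hold for every agent with these constants, while $X^i$ and $\zeta^i$ satisfy \eqref{eq:X} with $\delta_i$.

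\begin{defn}
A process $\ld\in\bmo$ is an \textbf{equilibrium} if the agents have optimal strategies $\pi^i\in\sA^\ld$ with $\sum_i\pi^i=0$.
\end{defn}

The associated BSDE system, for the unknowns $\ld$ and $(Y^i,\mu^i,\nu^i)_i$, is
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
 &dY^i=\big(h^i(\ld,\nu^i)+\ld\mu^i\big)\,dt+\mu^i\,dB+\nu^i\,dW,\qquad Y^i_T=E^i,\quad i=1,\dots,I,\\
 &\textstyle\sum_i\partial_1h^i(\ld,\nu^i)=-\sum_i\mu^i .
\end{aligned}
\right.
\end{equation}
With $z^i=(\mu^i,\nu^i)$, the first line is the equation in \eqref{eq:bsde} for agent $i$, and the second says that $\sum_i\Pi^i(\ld,z^i)=0$.

\subsection{Existence and uniqueness}
The following is \cite[Theorem 3.6]{KXZ15}, with an explicit constant.

\begin{thm}\label{thm:main}
Let Assumption \ref{ass:eq} hold, and suppose that
\[
 \|E^i\|_{\EBMO,\delta_i}\le M:=\frac{\delta^4}{48\,\Delta^3}\qquad\text{for each }i.
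\]
Then there is exactly one equilibrium $\ld\in\bmo$. Moreover, \eqref{eq:sys} has exactly one solution with $\mu^i,\nu^i\in\bmo$ for all $i$. It consists of this $\ld$, the dual value processes $Y^{i,\ld}$ of \eqref{eq:dual}, and their martingale integrands.
\end{thm}

\begin{rem}
The constant $M$ involves neither $I$ nor $T$. The proof also gives the bounds $\|\ld\|\le M/\delta$ and $\|(\mu^i,\nu^i)\|\le2M$. The further hypothesis of \cite{KXZ15}, that each $E^i_+$ has moments of all orders, follows from \eqref{eq:X} and (F1), so we have left it out.
\end{rem}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:id}}
Let $Z$ be the density process of $\PP^\eta$, and let $\tau_n\le T$ be the time at which $\int_0^\cdot|\eta|^2dt$ reaches $n$ (or $T$ if it does not). Since $\log Z=-\int\eta\cdot d\bB^\eta+\frac12\int|\eta|^2dt$, Jensen's inequality gives
\[
 \tfrac12\,\EE^\eta\int_0^{\tau_n}|\eta|^2\,dt=\EE[Z_{\tau_n}\log Z_{\tau_n}]\le\EE[Z_T\log Z_T]<\infty .
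\]
Hence $\int_0^T|\eta|^2dt$ is $\PP^\eta$-integrable, and so is $\int_0^Tf(\eta)\,dt$. By (F1), the same is true of $\int_0^T(|a|+|w|^2)\,dt$. We may therefore take conditional expectations in $dS=(a-\eta\cdot w)\,dt+w\cdot d\bB^\eta$. \qed

\subsection{Proof of Lemma \ref{lem:phi}}
We have $\theta=(p,q)$, where $q$ is the unique root of $\partial_2f(p,q)=\nu$. In particular, $\Theta(0,0)=0$. As $\partial_{22}f\ge\delta$, the root is a $C^1$ function of $(p,\nu)$. Differentiating $h=q\nu-f(p,q)$ gives $\partial_1h=-\partial_1f(\theta)$ and $\partial_2h=q$, which proves \eqref{eq:foc}. Next, \eqref{eq:mono} yields
\[
 \delta|\theta-\tilde\theta|^2
 \le\big(\partial_1f(\theta)-\partial_1f(\tilde\theta)\big)(p-\tilde p)+(\nu-\tilde\nu)(q-\tilde q)
 \le\big(\Delta|p-\tilde p|+|z-\tilde z|\big)\,|\theta-\tilde\theta|,
\]
and \eqref{eq:lip} follows. \qed

\subsection{A linear estimate and a contraction}
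In this subsection $\theta\in\bmo$ is fixed.

\begin{lem}\label{lem:lin}
If $\dn a_\theta<\infty$, there is exactly one pair $(D,w)$ with $w\in\bmo$ and
\[
 dD=a\,dt+w\cdot d\bB^\theta,\qquad D_T=0 .
\]
It satisfies $\|w\|_\theta\le\sqrt2\,\dn b_\theta$ for any process $b\ge0$ such that either $|a|\le b$, or $D\ge0$ and $a\ge-b$.
\end{lem}

\begin{proof}
Any solution satisfies $D_\tau=-\EE^\theta_\tau\int_\tau^Ta\,dt$. Conversely, this formula defines a bounded process $D$, and (F1)--(F3) provide a unique $w$ which solves the equation and has $\EE^\theta\int_0^T|w|^2dt<\infty$. Under either hypothesis on $b$, the formula gives $|D|\le\dn b_\theta$, and then $-Da\le\dn b_\theta\,b$. By It\^o's formula,
\[
 D_\tau^2+\EE^\theta_\tau\int_\tau^T|w|^2\,dt=-2\,\EE^\theta_\tau\int_\tau^TDa\,dt\le2\dn b_\theta^2 .
\]
The choice $b=|a|$ shows that $w\in\bmo$.
\end{proof}

\begin{lem}\label{lem:contr}
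Let $r>0$. Suppose that scalar processes $F^i(\bw)$, $1\le i\le I$, are given for each tuple $\bw=(w^i)_{i\le I}$ of planar processes in the ball $\|\bw\|_\theta\le r$, and that on this ball
\[
 \dn{F^i(0)}_\theta\le\tfrac13r,\qquad
 \dn{F^i(\bw)-F^i(\tilde\bw)}_\theta\le\tfrac13\|\bw-\tilde\bw\|_\theta .
\]
Then the system $dD^i=F^i(\bw)\,dt+w^i\cdot d\bB^\theta$, $D^i_T=0$, has exactly one solution with $\|\bw\|_\theta\le r$.
\end{lem}

\begin{proof}
Send $\bw$ to the tuple of integrands which Lemma \ref{lem:lin} associates with the drifts $F^i(\bw)$. The image has norm at most $\frac{2\sqrt2}3r\le r$. By linearity, the same lemma shows that the map is $\frac{\sqrt2}3$-Lipschitz. Banach's fixed point theorem applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exist}}
We drop the fixed argument $\ld$ from $\phi$ and $\Theta$. Set $c=\frac1{2\delta}|\zeta|^2-\phi(\zeta)$; then $c\ge0$ by \eqref{eq:young}, and $\dn c<\infty$. For $s\in[0,1]$, consider
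\begin{equation}\label{eq:s}
 dY=\big(\phi(z)+sc\big)\,dt+z\cdot d\bB,\qquad Y_T=E,\qquad z\in\bmo .
\end{equation}
At $s=1$ this is solved by $(X,\zeta)$, and we need a solution at $s=0$. Put $\bar\theta=\Theta(\zeta)$ and $K=\dn c_{\bar\theta}$, which is finite by (F2).

\smallskip
\emph{Step 1: the size of the source.} Let $(Y,z)$ solve \eqref{eq:s} for some $s<1$, and let $\theta=\Theta(z)$. Write $C^\eta_\tau=\EE^\eta_\tau\int_\tau^Tc\,dt$. For $\PP^\eta\in\sM^\ld$, Lemma \ref{lem:id} and \eqref{eq:phi} give
\[
 Y_\tau\le J^\eta_\tau(E)-s\,C^\eta_\tau,\qquad X_\tau\le J^\eta_\tau(E)-C^\eta_\tau .
\]
The first inequality is an equality for $\eta=\theta$, and the second for $\eta=\bar\theta$. Subtracting them at these two values of $\eta$, we obtain
\[
 (1-s)\,C^\theta_\tau\le Y_\tau-X_\tau\le(1-s)\,C^{\bar\theta}_\tau .
\]
Therefore $\dn c_\theta\le K$. This bound also holds, by definition, for the solution $(X,\zeta)$ at $s=1$.

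\smallskip
\emph{Step 2: removing the source.} Choose $k\in\mathbb N$ so large that $\eps=1/k$ satisfies $\eps K\le\delta/9$. Let $(Y,z)$ be a solution at some $s\ge\eps$, with $\theta=\Theta(z)$ and $\dn c_\theta\le K$. The pair $(Y+D,z+w)$, with $w\in\bmo$, is a solution at $s-\eps$ provided that $D_T=0$ and
\[
 dD=F(w)\,dt+w\cdot d\bB^\theta,\quad\text{where}\quad
 F(w)=\phi(z+w)-\phi(z)-\theta\cdot w-\eps c .
\]
By Lemma \ref{lem:phi}, $|\nabla F(w)|=|\Theta(z+w)-\Theta(z)|\le|w|/\delta$. Hence
\[
 |F(w)-F(\tilde w)|\le\tfrac1{2\delta}\big(|w|+|\tilde w|\big)|w-\tilde w|,
 \qquad \dn{F(0)}_\theta\le\eps K\le\delta/9 .
\]
Lemma \ref{lem:contr}, with $I=1$ and $r=\delta/3$, now provides $(D,w)$. By Step 1, the new solution again satisfies the bound needed to continue. Starting from $(X,\zeta)$, we reach $s=0$ after $k$ steps. \qed

\subsection{Proof of Proposition \ref{prop:verif}}
Set $\theta=\Theta(\ld,z)$ and $\hat\pi=\Pi(\ld,z)$. Both are in $\bmo$, so $\PP^\theta\in\sM^\ld$ by (F2).

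\smallskip
Part (i): Lemma \ref{lem:id} and \eqref{eq:phi} give $Y_t\le J^\eta_t(E)$ for all $\PP^\eta\in\sM^\ld$, with equality for $\eta=\theta$. Thus $Y=Y^\ld$. Applied to $X$, the same lemma and \eqref{eq:young} give $X_t\le J^\theta_t(E)=Y_t$.

\smallskip
Part (ii): By (F1), $\int\hat\pi\,dB^\ld$ is a martingale under every measure in $\sM^\ld$, so $\hat\pi\in\sA^\ld$. In view of \eqref{eq:foc}, the process $V=Y+\int\hat\pi\,dB^\ld$ satisfies
\[
 dV=\big(\theta\cdot\nabla f(\theta)-f(\theta)\big)\,dt+\nabla f(\theta)\cdot d\bB .
\]
For $S=V$, the integrand in Lemma \ref{lem:id} is the middle term of \eqref{eq:breg}. Consequently,
\begin{equation}\label{eq:sand}
 Y_0\le J^\eta_0(V_T)\le Y_0+\tfrac\Delta2\,\EE^\eta\int_0^T|\eta-\theta|^2\,dt
 \qquad\text{for all }\PP^\eta\in\sQ .
\end{equation}
In particular, the utility of $\hat\pi$ is $U(V_T)=Y_0$.

Now take any $\pi\in\sA^\ld$. Its terminal wealth is $V_T+N_T$, where $N=\int(\pi-\hat\pi)\,dB^\ld$ is a $\PP^\theta$-supermartingale. Define
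\[
 \sigma=\inf\{t:|N_t|+\langle N\rangle_t\ge1\}\wedge T,\qquad
 \eta=\theta+\big(\tfrac1\Delta(\pi-\hat\pi)\mathbf 1_{[0,\sigma]},\,0\big)\in\bmo .
\]
The density $d\PP^\eta/d\PP^\theta=\EN(-N/\Delta)_\sigma$ is bounded and $\sF_\sigma$-measurable. So $N_T$ is $\PP^\eta$-integrable, and optional sampling under $\PP^\theta$ gives $\EE^\eta[N_T]\le\EE^\eta[N_\sigma]$. By Girsanov's theorem, $N+\langle N\rangle/\Delta$ stopped at $\sigma$ is a bounded $\PP^\eta$-martingale, whence $\EE^\eta[N_\sigma]=-\frac1\Delta\EE^\eta[\langle N\rangle_\sigma]$. Since $\int_0^T|\eta-\theta|^2dt=\langle N\rangle_\sigma/\Delta^2$, we conclude from \eqref{eq:sand} that
\[
 U(V_T+N_T)\le J^\eta_0(V_T)+\EE^\eta[N_T]\le Y_0-\tfrac1{2\Delta}\,\EE^\eta[\langle N\rangle_\sigma].
\]
Thus $\hat\pi$ is optimal. If $\pi$ is optimal too, then $\langle N\rangle_\sigma=0$, and so $N_\sigma=0$. This forces $\sigma=T$, and hence $\pi=\hat\pi$. \qed

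\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}
All norms below are computed under $\PP$. By hypothesis, $\bzeta=(\zeta^i)_i$ satisfies $\|\bzeta\|\le M$. A solution of \eqref{eq:sys} always means one with every $z^i=(\mu^i,\nu^i)$ in $\bmo$.

\smallskip
\emph{Step 1: eliminating the price.} Fix $(\omega,t)$ and $\bz\in(\R^2)^I$. The function
\[
 (p,q^1,\dots,q^I)\mapsto\textstyle\sum_i\big(p\mu^i+q^i\nu^i-f^i(p,q^i)\big)
\]
is strongly concave, so it has exactly one critical point, its maximizer. By \eqref{eq:foc}, a point is critical precisely when $(p,q^i)=\Theta^i(p,z^i)$ for all $i$ and $\sum_i\Pi^i(p,z^i)=0$. The last equation therefore has a unique root $p=\Lambda(\bz)$, which is predictable, and $\Lambda(0)=0$.

Write $\theta^i=\Theta^i(\Lambda(\bz),z^i)$, and define $\tilde\theta^i$ likewise from a second tuple $\tilde\bz$. Sum \eqref{eq:mono} over the agents and insert \eqref{eq:foc}. The terms containing $\Pi^i$ cancel, because all the vectors $\theta^i-\tilde\theta^i$ have the same first component, $\Lambda(\bz)-\Lambda(\tilde\bz)$. What remains is
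\[
 \textstyle\delta\sum_i|\theta^i-\tilde\theta^i|^2\le\sum_i(z^i-\tilde z^i)\cdot(\theta^i-\tilde\theta^i).
\]
By the Cauchy--Schwarz inequality,
\[
 \textstyle\delta^2|\Lambda(\bz)-\Lambda(\tilde\bz)|^2\le\frac{\delta^2}I\sum_i|\theta^i-\tilde\theta^i|^2\le\frac1I\sum_i|z^i-\tilde z^i|^2 .
\]
For tuples of processes in $\bmo$, we integrate this inequality and then use \eqref{eq:lip}:
\begin{equation}\label{eq:L}
 \|\Lambda(\bz)-\Lambda(\tilde\bz)\|\le\tfrac1\delta\|\bz-\tilde\bz\|,\qquad
 \|\theta^i-\tilde\theta^i\|\le L\|\bz-\tilde\bz\|,\quad\text{where }L=\tfrac{2\Delta}{\delta^2}.
\end{equation}
In particular, every solution of \eqref{eq:sys} has $\ld=\Lambda(\bz)\in\bmo$, and $\|\theta^i\|\le L\|\bz\|$.

Let $a^i(\bz)=\phi^i(\Lambda(\bz),z^i)=\theta^i\cdot z^i-f^i(\theta^i)$. In the unknowns $D^i=Y^i-X^i$ and $\bw=\bz-\bzeta$, the system \eqref{eq:sys} becomes
\begin{equation}\label{eq:D}
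 dD^i=F^i(\bw)\,dt+w^i\cdot d\bB,\quad D^i_T=0,\quad\text{where}\quad
 F^i(\bw)=a^i(\bzeta+\bw)-\tfrac1{2\delta_i}|\zeta^i|^2 .
\end{equation}

\smallskip
\emph{Step 2: exactly one solution has $\|\bw\|\le M$.} Since $|\nabla f^i(\eta)|\le\Delta|\eta|$,
\[
 |a^i(\bz)-a^i(\tilde\bz)|\le|\theta^i||z^i-\tilde z^i|
 +\Big(|\tilde z^i|+\tfrac\Delta2\big(|\theta^i|+|\tilde\theta^i|\big)\Big)|\theta^i-\tilde\theta^i| .
\]
We have $2L+\Delta L^2\le8\Delta^3/\delta^4=1/(6M)$. So, for $\|\bz\|,\|\tilde\bz\|\le\rho$, \eqref{eq:L} yields
\[
 \dn{a^i(\bz)-a^i(\tilde\bz)}\le(2L+\Delta L^2)\,\rho\,\|\bz-\tilde\bz\|\le\frac\rho{6M}\,\|\bz-\tilde\bz\| .
\]
With $\rho=2M$, this shows that $F^i$ is $\frac13$-Lipschitz on the ball $\|\bw\|\le M$. With $\rho=M$, $\bz=\bzeta$ and $\tilde\bz=0$, it gives $\dn{F^i(0)}\le\frac M6+\frac{M^2}{2\delta}\le\frac M3$. The claim follows from Lemma \ref{lem:contr}, applied under $\PP$ with $r=M$.

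\smallskip
\emph{Step 3: every solution has $\|\bw\|\le M$.} Take any solution, and write $a^i=a^i(\bz)$. Proposition \ref{prop:verif}(i) gives $D^i\ge0$, so \eqref{eq:D} implies
\[
 \EE_\tau\int_\tau^Ta^i\,dt=\EE_\tau\int_\tau^T\tfrac1{2\delta_i}|\zeta^i|^2\,dt-D^i_\tau\le\frac{M^2}{2\delta}.
\]
On the other hand, \eqref{eq:foc} and \eqref{eq:breg} with $\eta=0$ give
\[
 a^i+\ld\,\Pi^i(\ld,z^i)=\theta^i\cdot\nabla f^i(\theta^i)-f^i(\theta^i)\ge\tfrac\delta2|\theta^i|^2\ge\tfrac\delta2\ld^2 .
\]
Averaging over $i$ removes the terms $\Pi^i$, and leaves $\frac1I\sum_ia^i\ge\frac\delta2\ld^2$. Therefore $\|\ld\|\le M/\delta$.

The choice $\eta=(\ld,0)$ in \eqref{eq:phi} shows that $a^i\ge\ld\mu^i-\frac\Delta2\ld^2$. Hence $F^i(\bw)\ge-b^i$, where $b^i=|\ld||z^i|+\frac\Delta2\ld^2+\frac1{2\delta}|\zeta^i|^2$. Moreover,
\[
 \dn{b^i}\le\frac M\delta\big(M+\|w^i\|\big)+\frac{\Delta M^2}{2\delta^2}+\frac{M^2}{2\delta}
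 \le\frac{\Delta M}{\delta^2}\big(2M+\|w^i\|\big)\le\frac1{48}\big(2M+\|w^i\|\big).
\]
As $D^i\ge0$, Lemma \ref{lem:lin} gives $\|w^i\|\le\sqrt2\,\dn{b^i}\le\frac13(2M+\|w^i\|)$. Since $\|w^i\|$ is finite, it is at most $M$.

\smallskip
\emph{Step 4: conclusion.} By Steps 2 and 3, the system \eqref{eq:sys} has exactly one solution $(\ld,(Y^i,z^i)_i)$. Proposition \ref{prop:verif} shows that $Y^i=Y^{i,\ld}$ and that the strategies $\Pi^i(\ld,z^i)$ are optimal. They add up to zero, so $\ld$ is an equilibrium.

Conversely, let $\tilde\ld\in\bmo$ be any equilibrium, with optimal strategies $\tilde\pi^i$. By Proposition \ref{prop:exist}, each agent's equation \eqref{eq:bsde} at the price $\tilde\ld$ has a solution $(\tilde Y^i,\tilde z^i)$. By Proposition \ref{prop:verif}(ii), $\tilde\pi^i=\Pi^i(\tilde\ld,\tilde z^i)$. Market clearing now says that $(\tilde\ld,(\tilde Y^i,\tilde z^i)_i)$ solves \eqref{eq:sys}, and therefore $\tilde\ld=\ld$. \qed

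\end{document}
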